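\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}

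\title{Weyl Group Cocycles and the Uniqueness of the Kostant and Steinberg Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected complex algebraic group of rank $r$, with maximal
torus $H$ and Weyl group $W$. We write $\fg$ and $\fh$ for the Lie algebras of $G$ and
$H$, $\Delta$ for a set of simple roots, and $\Lambda$ for the coroot lattice. The
adjoint quotient morphisms $\fg\to\fh/W$ and $G\to H/W$ both have sections, the first by
work of Kostant \cite{Kostant} and the second by work of Steinberg \cite{Steinberg}. From
one section $\sigma$ we can produce many others, by choosing a morphism $g$ from the
adjoint quotient to $G$ and conjugating each $\sigma(m)$ by $g(m)$. The sections so
obtained are said to be \textsl{conjugate} to $\sigma$. Friedman and Morgan \cite{FM}
proved that there are no others:

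\begin{main}
Any two sections of $\fg\to\fh/W$ are conjugate, and so are any two sections of
$G\to H/W$.
\end{main}

Write $\tM$ for $\fh$ or $H$, and $\cM$ for $\tM/W$. The obstruction to conjugating one
section to another lies in $H^1(\cM;\cA)$, where $\cA$ is the sheaf of $G$-valued
functions centralizing a given section. In its full form, the theorem of Friedman and
Morgan says that this group is trivial and also determines $H^0(\cM;\cA)$. Their proof,
the only one of which we are aware, views a section as a family of $G$-bundles over a
cuspidal or nodal cubic curve. It applies the Fourier--Mukai correspondence to the vector
bundle attached to a quasi-minuscule representation, draws on the local study of the
resulting spectral cover in \cite{Spectral}, and cuts out $\cA/Z(G)$ from a sheaf of units
on the normalization of a component of this cover by means of an involution and a
correspondence.

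The purpose of this paper is to give a short proof of the full statement, with no curves,
spectral covers or distinctions among root systems. The method is to pull back to $\tM$,
where line bundles are trivial and there are very few invertible functions. A computation
with $2\times2$ matrices identifies $\cA$ with the sheaf of $W$-equivariant morphisms from
$\tM$ to $H$. A class in $H^1(\cM;\cA)$ then yields a cocycle of $W$ with values in $H$ in
the case of $\fg$, and in $H\times\End\Lambda$ in the case of $G$. Not every such cocycle
is a coboundary. However, those that arise become coboundaries when they are restricted to
the stabilizer of a point of $\tM$ and evaluated at that point. Applied at the origin,
this observation removes the factor $H$ and settles the case of $\fg$. What is left in the
case of $G$ is the coboundary of a rational $r\times r$ matrix. The same observation,
applied on the kernels of the simple roots, shows that the off-diagonal entries of this
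matrix are integers, and the connectedness of the Dynkin diagram takes care of the
diagonal.

The description of $\cA$ by equivariant morphisms is due to Knop
\cite[Theorem 7.8]{Knop}; see also Donagi--Gaitsgory \cite[Theorem 11.6]{DG}, Ng\^o
\cite[Proposition 2.4.7]{Ngo} and, for the group case, Chi \cite[\S2.3]{Chi}. We include a
complete proof, which follows \cite{DG,Ngo} in reducing to semisimple rank one. The
suggestion that this description might yield the theorem was made, but not pursued, in the
introduction of \cite{FM}. The idea of treating $\cA$-torsors as equivariant $H$-bundles,
subject to conditions along the ramification locus, is also familiar from \cite{DG}. Knop
\cite{KnopHam,KnopqHam} has proved vanishing theorems for analogous sheaves of $C^\infty$
maps on momentum polytopes by a different method, based on the exponential map. What we add
is Proposition~\ref{cocycle}, together with its application to $H^1(\cM;\cA)$.

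\subsection*{Notation and conventions}

The two cases are treated together: $(X,\tM)$ stands for either $(\fg,\fh)$ or $(G,H)$,
and $g\cdot x$ is the adjoint action of $g\in G$ on $x\in X$. An element of $X$ is
\textsl{regular} if its stabilizer in $G$ has dimension $r$, and $X_\reg$ is the open set
of such elements. The stabilizer in $W$ of $t\in\tM$ is $W_t$. A root $\alpha$ has coroot
$\alpha^\vee$ and reflection $s_\alpha$, and the fundamental weights are $\varpi_\alpha$,
$\alpha\in\Delta$. A weight is regarded as a linear form on $\fh$ or as a character of
$H$, according to context.

Sheaves and cohomology are \'etale, and sections are algebraic unless we call them
holomorphic. For $U\to\cM$ \'etale, we put $\tU=U\times_{\cM}\tM$. This scheme is \'etale
over $\tM$, hence smooth, and $W$ acts on it through the second factor. We let $W$ act on
the abelian group $\Mor(\tU,H)$ of morphisms by ${}^w\phi=w\circ\phi\circ w^{-1}$, so that
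the invariants are the equivariant morphisms.

\section{Preliminaries}

\subsection{Regular elements}

We use the following classical facts about the adjoint quotient
\cite{Kostant,Steinberg}.

\begin{theorem}[Chevalley, Kostant, Steinberg]\label{classical}
The variety $\cM$ is isomorphic to $\mathbb{A}^r$, and the projection
$\pi\colon\tM\to\cM$ extends to a $G$-invariant morphism $\chi\colon X\to\cM$, the adjoint
quotient morphism. The differential of $\chi$ is surjective at $x$ if and only if $x$ is
regular. The regular elements in each fiber of $\chi$ form a single $G$-orbit.
\end{theorem}

It is a standard consequence that sections are locally conjugate:

\begin{lemma}\label{local}
Let $\sigma$ be a section of $\chi$. Every section of $\chi$ is regular at each point, and
is \'etale locally of the form $g\cdot\sigma$ for a morphism $g$ to $G$. The same holds
for local holomorphic sections in the classical topology, with $g$ holomorphic.
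\end{lemma}

\begin{proof}
Differentiating $\chi\circ\tau=\Id$ shows that any local section $\tau$, algebraic or
holomorphic, has values in $X_\reg$. The morphism $G\times\cM\to X_\reg$ given by
$(g,m)\mapsto g\cdot\sigma(m)$ is surjective by Theorem~\ref{classical}. The image of its
differential at $(1,m)$ contains the tangent space to the orbit of $\sigma(m)$, which has
codimension $r$ and lies in $\Ker d\chi$. It also contains the image of $d\sigma$, which
has dimension $r$ and meets $\Ker d\chi$ trivially. By $G$-equivariance, the morphism is
therefore smooth. Thus $\tau$ lifts locally to $G\times\cM$, and applying $\chi$ shows
that any lift has the form $m\mapsto(g(m),m)$.
\end{proof}

\subsection{The maximal torus}

Since $G$ is simply connected, $\Hom(\Gm,H)=\Lambda$, with basis the simple coroots. In
particular, $\End\Lambda$ is the group of endomorphisms of the algebraic group $H$.

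\begin{lemma}\label{torus}
\begin{enumerate}
\item[\rm(i)] For each root $\alpha$, the subgroup of $H$ fixed by $s_\alpha$ is
$\Ker\alpha$. Hence $H^W=Z(G)$.
\item[\rm(ii)] For $t$ outside a closed subset of $\tM$ of codimension at least two, $W_t$
is either trivial or equal to $\{1,s_\alpha\}$ for a root $\alpha$.
\item[\rm(iii)] As $W$-modules, $\Mor(\fh,H)=H$ and $\Mor(H,H)=H\times\End\Lambda$, where
$H$ is the subgroup of constant morphisms.
\item[\rm(iv)] Every \'etale $H$-torsor over $\tM$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s_\alpha(h)=h\,\alpha^\vee(\alpha(h))^{-1}$. The cocharacter $\alpha^\vee$ is
injective, because it is $W$-conjugate to a simple coroot and so belongs to a basis of
$\Lambda$. This gives (i). The fixed locus in $\tM$ of a subgroup $W'\subseteq W$ is a
closed subgroup with Lie algebra $\fh^{W'}$. It has codimension at least two unless $W'$
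is trivial or generated by one reflection, and every reflection in $W$ is some $s_\alpha$.
This gives (ii). Part (iii) holds because the invertible functions on $\fh$ are constant,
and those on $H$ are constant multiples of characters. Finally, the coordinate ring of
$\tM$ is factorial, so $H^1(\tM;\Gm)=\Pic\tM$ is trivial. Since $H\cong\Gm^r$, this gives
(iv).
\end{proof}

\section{The automorphism sheaf}

\subsection{Statement of the main theorem}

\begin{defn}
Fix a section $\sigma$ of $\chi$. For $U\to\cM$ \'etale, continue to write $\sigma$ for
the composition $U\to\cM\to X$. The \textsl{automorphism sheaf} $\cA$ of $\sigma$ is given
by
$$\cA(U)=\{a\in\Mor(U,G): a\cdot\sigma=\sigma\}.$$
\end{defn}

It is a sheaf of abelian groups, for instance by Proposition~\ref{Knop} below.

\begin{remark}
In \cite{FM}, the trivial $G$-bundle on $\cM\times\mathbb{P}^1$ is glued by means of
$\sigma$ to a bundle $\Xi$ on $\cM\times E$, where $E$ is a cuspidal or nodal cubic, and
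$\cA(U)$ is defined as the automorphism group of $\Xi$ over $U\times E$. This is the same
group. Indeed, an automorphism of the trivial bundle on $U\times\mathbb{P}^1$ is a
morphism $U\to G$, and it respects the gluing exactly when it centralizes $\sigma$.
\end{remark}

The result to be proved is \cite[Theorem 2.2.3]{FM}:

\begin{theorem}\label{mainthm}
The group $H^1(\cM;\cA)$ is trivial. The group $H^0(\cM;\cA)$ is isomorphic to $Z(G)$ if
$X=\fg$, and to $Z(G)\times\Zee$ if $X=G$.
\end{theorem}

It implies the theorem of the introduction:

\begin{corollary}
For every section $\sigma'$ of $\chi$, there is a morphism $g\colon\cM\to G$ such that
$\sigma'=g\cdot\sigma$.
\end{corollary}

\begin{proof}
By Lemma~\ref{local}, $\sigma'=g_i\cdot\sigma$ on the members $U_i$ of an \'etale cover.
The $g_i^{-1}g_j$ form a cocycle with values in $\cA$. By Theorem~\ref{mainthm},
$g_i^{-1}g_j=a_i^{-1}a_j$ for some $a_i\in\cA(U_i)$. The morphisms $g_ia_i^{-1}$ then glue
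to the required $g$.
\end{proof}

\subsection{Equivariant morphisms to the torus}

We now prove Knop's description of $\cA$. The isomorphism is obtained by conjugating
$\sigma(u)$ into $\tM$ wherever this is possible.

\begin{proposition}\label{Knop}
For $U\to\cM$ \'etale, there is an isomorphism of groups
$\cA(U)\cong\Mor(\tU,H)^W$, natural in $U$.
\end{proposition}

\begin{proof}
Let $\tM^0$ be the open set where $W$ acts freely, let $\cM^0=\pi(\tM^0)$, and let
$U^0\subseteq U$ and $\tU^0\subseteq\tU$ be the preimages of $\cM^0$. They are dense. We
construct the isomorphism over $U^0$, and then show that it extends in both directions.

\medskip
\noindent\textsl{Step 1: the free locus.}
Let $N$ be the normalizer of $H$. No root is trivial on a point $t\in\tM^0$. Hence the
stabilizer of $t$ in $G$ has identity component $H$, so lies in $N$, and so equals $H$.
The morphism $(t,g)\mapsto g\cdot t$ from $\tM^0\times G$ to
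$X_\reg\cap\chi^{-1}(\cM^0)$ is smooth, again because no root is trivial on $t$. It is
surjective by Theorem~\ref{classical}, and its fibers are the orbits of the free action
$(t,g)\mapsto(n\cdot t,gn^{-1})$ of $N$. Pulling back by $\sigma$, we see that
$$Y=\{(u,t,g)\in\tU^0\times G:\sigma(u)=g\cdot t\}$$
is a principal $N$-bundle over $U^0$, with $Y/H=\tU^0$. By descent, an $N$-equivariant
morphism $F\colon Y\to H$ is the same thing as an element $\phi$ of $\Mor(\tU^0,H)^W$. It
is also the same thing as an element $a$ of $\cA(U^0)$, by way of the $N$-invariant
morphism $gFg^{-1}$. We obtain a natural isomorphism $\cA(U^0)\cong\Mor(\tU^0,H)^W$,
characterized by
\begin{equation}\label{formula}
a(u)=g\,\phi(u,t)\,g^{-1}\qquad\text{whenever }\sigma(u)=g\cdot t.
\end{equation}

It remains to show that $a$ extends to a morphism $U\to G$ if and only if $\phi$ extends
to a morphism $\tU\to H$. By density, such extensions are unique and still satisfy
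$a\cdot\sigma=\sigma$ and ${}^w\phi=\phi$. Embed $G$ in some $SL(d,\Cee)$ so that $H$
consists of diagonal matrices. Then $G$ and $H$ are closed in the space of all $d\times d$
matrices, so we need only extend matrix entries.

\medskip
\noindent\textsl{Step 2: if $a$ extends, so does $\phi$.}
By \eqref{formula}, the diagonal entries of $\phi$ are roots of the characteristic
polynomial of $a$, a monic polynomial whose coefficients are regular on $\tU$. Since $\tU$
is normal, these entries are regular.

\medskip
\noindent\textsl{Step 3: if $\phi$ extends, so does $a$.}
The entries of $a$ are rational functions on the smooth scheme $U$, and we must show that
they have no polar divisors. By Lemma~\ref{torus}(ii) and the finiteness of $\pi$, it is
enough to extend $a$ holomorphically near $u_0$, where $(u_0,t_0)\in\tU$ and
$W_{t_0}=\{1,s_\alpha\}$.

Let $\fh_\alpha\subseteq\fh$ be the hyperplane $\alpha=0$. Complete $\alpha^\vee$ to an
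$\mathfrak{sl}_2$-triple $(e,\alpha^\vee,f)$ with $e$, $f$ in the root spaces of $\alpha$,
$-\alpha$, and let $G_\alpha$ be the corresponding image of $SL(2,\Cee)$ in $G$. It
centralizes $\fh_\alpha$ and $\Ker\alpha\subseteq H$, and in particular it fixes $t_0$, by
Lemma~\ref{torus}(i). According as $X=\fg$ or $G$, write the points of $\tM$ near $t_0$ as
$$t(z,y)=t_0+z+y\alpha^\vee\qquad\text{or}\qquad t(z,y)=t_0\exp(z+y\alpha^\vee),$$
with $z\in\fh_\alpha$ and $y\in\Cee$ small. The reflection $s_\alpha$ changes the sign of
$y$. Thus $z$ and $q=y^2$ are holomorphic coordinates on $\cM$ near $\pi(t_0)$. We use
$(z,q)$ as coordinates on $U$ near $u_0$, and $(z,y)$ as coordinates on $\tU$ near
$(u_0,t_0)$. Define
$$\tau(z,q)=t_0+z+e+qf\qquad\text{or}\qquad\tau(z,q)=t_0\exp(z+e+qf).$$
For $y\ne0$, the matrices
$\left(\begin{smallmatrix}y&0\\0&-y\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\y^2&0\end{smallmatrix}\right)$
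are conjugate under $SL(2,\Cee)$. So there is a $g_y\in G_\alpha$ carrying $y\alpha^\vee$
to $e+y^2f$, and therefore carrying $t(z,y)$ to $\tau(z,y^2)$. It follows by continuity
that $\tau$ is a local holomorphic section of $\chi$. By Lemma~\ref{local},
$\sigma=\gamma\cdot\tau$ near $u_0$ for a holomorphic map $\gamma$ to $G$. Hence
$\sigma(z,y^2)=(\gamma g_y)\cdot t(z,y)$ for $y\neq0$.

Since $\phi$ is equivariant, $\phi_0=\phi(u_0,t_0)$ is fixed by $s_\alpha$. By
Lemma~\ref{torus}(i), it commutes with $G_\alpha$. Write $\phi=\phi_0\exp\xi$ near
$(u_0,t_0)$, where $\xi$ is a holomorphic map to $\fh$ with $\xi(0,0)=0$. Then
$\xi(z,-y)=s_\alpha\xi(z,y)$. In other words, the component of $\xi$ in $\fh_\alpha$ is
even in $y$ and the component along $\alpha^\vee$ is odd, so that
$$\xi(z,y)=\zeta(z,y^2)+k(z,y^2)\,y\alpha^\vee$$
for holomorphic maps $\zeta$ to $\fh_\alpha$ and $k$ to $\Cee$. Now \eqref{formula}, with
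$g=\gamma g_y$, gives
$$a=\gamma\,\phi_0\exp\bigl(\zeta(z,q)+k(z,q)(e+qf)\bigr)\,\gamma^{-1}
\qquad\text{for }q\ne0.$$
The right side is holomorphic across $q=0$, as required.
\end{proof}

\section{Cohomology of the automorphism sheaf}

\subsection{Cocycles of the Weyl group}

A \textsl{cocycle} of $W$ with values in $\Mor(\tM,H)$ is a family $(c_w)_{w\in W}$
satisfying $c_{wv}=c_w\,{}^wc_v$. It is a \textsl{coboundary} if
$c_w={}^w\psi\,\psi^{-1}$ for some $\psi\in\Mor(\tM,H)$.

\begin{defn}
The cocycle $c$ is \textsl{pointwise trivial} if, for each $t\in\tM$, there is an $h\in H$
such that $c_w(t)=w(h)h^{-1}$ for all $w\in W_t$.
\end{defn}

The pointwise trivial cocycles form a group. It contains the coboundaries, as we see by
taking $h=\psi(t)$. The key point is the converse.

\begin{proposition}\label{cocycle}
Every pointwise trivial cocycle is a coboundary.
\end{proposition}

\begin{proof}
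The identity element $o$ of the group $\tM$ is fixed by all of $W$. So, after dividing $c$
by the coboundary of a constant, we may assume that $c_w(o)=1$ for every $w$. If
$\tM=\fh$, then the $c_w$ are constant by Lemma~\ref{torus}(iii), and we are done.

If $\tM=H$, the same lemma shows that $c_w\in\End\Lambda$, and we switch to additive
notation. Summing the cocycle identity over $v$ gives
$$c_w=w\psi w^{-1}-\psi,\qquad\text{where}\quad
\psi=-\frac1{\#W}\sum_{v\in W}c_v\in\End(\Lambda\otimes\Q).$$
Subtracting a scalar from $\psi$ does not change $w\psi w^{-1}-\psi$. It therefore
suffices to show that the matrix of $\psi$ in the basis of simple coroots has integral
off-diagonal entries, and that its diagonal entries are congruent to one another modulo
$\Zee$.

Let $\alpha\neq\beta$ be simple roots, so that $\varpi_\beta\circ s_\alpha=\varpi_\beta$.
If $t\in\Ker\alpha$, then $s_\alpha\in W_t$, and so for some $h\in H$ we have
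$$\varpi_\beta(c_{s_\alpha}(t))=\varpi_\beta(s_\alpha(h)h^{-1})=1.$$
Thus the character $\varpi_\beta\circ c_{s_\alpha}$ factors through
$\alpha\colon H\to\Gm$, i.e.\ it is an integer multiple of $\alpha$. On the other hand,
$$\varpi_\beta\circ c_{s_\alpha}=\varpi_\beta\circ\psi\circ(s_\alpha-\Id)
=-\varpi_\beta(\psi\alpha^\vee)\,\alpha.$$
Hence the off-diagonal entry $\varpi_\beta(\psi\alpha^\vee)$ is an integer.

Let $\delta$ be the diagonal part of $\psi$, say
$\delta\alpha^\vee=n_\alpha\alpha^\vee$ for $\alpha\in\Delta$. Both $\psi-\delta$ and
$s_\alpha\psi-\psi s_\alpha=c_{s_\alpha}s_\alpha$ preserve $\Lambda$. Hence, for
$\alpha,\beta\in\Delta$, the vector
$$(s_\alpha\delta-\delta s_\alpha)(\beta^\vee)
=\alpha(\beta^\vee)\,(n_\alpha-n_\beta)\,\alpha^\vee$$
lies in $\Lambda$. If $\alpha$ and $\beta$ are adjacent in the Dynkin diagram, then one of
the Cartan integers $\alpha(\beta^\vee)$, $\beta(\alpha^\vee)$ equals $-1$, and it follows
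that $n_\alpha-n_\beta\in\Zee$. As the diagram is connected, all of the $n_\alpha$ are
congruent modulo $\Zee$.
\end{proof}

\begin{remark}
The hypothesis cannot be dropped. For $G=Sp(4,\Cee)$, the group $W$ acts on
$\Lambda=\Zee^2$ by signed permutations. If
$\psi=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then
$w\psi w^{-1}=\pm\psi$, so the cocycle $w\psi w^{-1}-\psi$ has values in $\End\Lambda$. It
is not a coboundary, because $\psi$ does not differ from an integral matrix by a scalar.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{Knop}, $H^0(\cM;\cA)\cong\Mor(\tM,H)^W$. By Lemma~\ref{torus}(i) and
(iii), this group is $Z(G)$ if $X=\fg$, and $Z(G)\times(\End\Lambda)^W$ if $X=G$. Since
$W$ acts irreducibly on $\fh$, Schur's lemma gives $(\End\Lambda)^W=\Zee\cdot\Id$. (By
\eqref{formula}, the generator $\Id$ corresponds to $\sigma\colon\cM\to G$ itself.)

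Now consider a class in $H^1(\cM;\cA)$, represented by a \v{C}ech cocycle on an \'etale
cover $\{U_i\}$ of $\cM$. By Proposition~\ref{Knop}, this is a \v{C}ech cocycle of
$W$-equivariant morphisms
$$\phi_{ij}\colon\tU_i\times_{\tM}\tU_j\to H$$
on the cover $\{\tU_i\}$ of $\tM$. By Lemma~\ref{torus}(iv), we can write
$\phi_{ij}=\phi_i^{-1}\phi_j$ for morphisms $\phi_i\colon\tU_i\to H$, which need not be
equivariant. Since ${}^w\phi_{ij}=\phi_{ij}$, the morphisms ${}^w\phi_i\,\phi_i^{-1}$
agree on overlaps. They glue to a morphism $c_w\colon\tM\to H$, and the $c_w$ form a
cocycle of $W$ because they do so on each $\tU_i$.

This cocycle is pointwise trivial. Indeed, given $t\in\tM$, choose $i$ and a point
$u\in U_i$ over $\pi(t)$. The point $(u,t)\in\tU_i$ is fixed by $W_t$, so that
$$c_w(t)=w(h)h^{-1}\quad\text{for all }w\in W_t,\qquad\text{with }h=\phi_i(u,t).$$
By Proposition~\ref{cocycle}, $c_w={}^w\psi\,\psi^{-1}$ for a morphism
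$\psi\colon\tM\to H$. The morphisms $\phi_i\psi^{-1}$ are then $W$-equivariant, and so
define elements of $\cA(U_i)$. Since
$\phi_{ij}=(\phi_i\psi^{-1})^{-1}(\phi_j\psi^{-1})$, the given class is trivial.
\end{proof}

\end{document}
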